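\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}\newcommand{\fk}{\mathfrak k}
\newcommand{\fj}{\mathfrak j}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}\newcommand{\nn}{\mathsf n}
\newcommand{\Ann}{\operatorname{Ann}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GK}{\operatorname{GK}}\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\re}{\operatorname{Re}}
\newenvironment{stm}[1]{{\bf #1.}\ \em}{\par\medskip}

\begin{document}

\title[Annihilators of atypical Verma modules]{Annihilators of atypical Verma
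modules over basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Duflo's annihilation theorem to atypical central characters. For a
basic classical Lie superalgebra and a central character $\chi$ of any
atypicality with strongly typical core, the ideal generated by $\chi$ agrees
with the common annihilator of the Verma modules with character $\chi$, up to an
ideal of smaller Gelfand--Kirillov dimension. For $\osp(3|2)$ the two ideals
can differ. For $\gl(m|n)$ and $\osp(2|2n)$ in atypicality one they are equal.
In that case we also determine the annihilator of every Verma module, give
generators of all minimal primitive ideals, and prove a separation theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The enveloping algebra of a complex reductive Lie algebra is free over its
centre (Kostant \cite{Ko}), and the annihilator of a Verma module is generated
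by its central character (Duflo, see \cite[8.4.3]{Di}). Let $\fg$ be a basic
classical Lie superalgebra, with enveloping algebra $U$ and centre $Z$.
Gorelik \cite{G1} proved Duflo's theorem for $\fg$ at the strongly typical
weights, those orthogonal to no odd root after the shift by $\rho$. For type I
she also proved Kostant's theorem on the same open set. The case $\osp(1|2n)$,
which has no atypical weights, had been settled in \cite{GL}.

This paper concerns atypical weights. A central character $\chi$ of atypicality
$k$ belongs to a $k$-dimensional family of Verma modules, and their annihilators
depend both on the weight and on the Borel subalgebra. So Duflo's theorem splits
into two questions. Is $U\chi$ the common annihilator of the family? What is the
annihilator of one member?

Let $U_0$ be the enveloping algebra of $\fg_{\bar0}$, let $Z_0$ be its centre,
and let $\nn$ be the number of even roots. Denote by $I_\chi$ the intersection,
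over all Borel subalgebras, of the annihilators of the universal Verma modules
with central character $\chi$. These modules and the core of $\chi$ are defined
in~\ref{core}. The condition on the core below is automatic unless $\fg$ is
$\osp(2m+1|2n)$, or $\fg=G(3)$ and $k=0$.

\subsubsection{}\label{A}
\begin{stm}{Theorem}
Let $\chi$ have atypicality $k$ and strongly typical core. Then $U/U\chi$ has
Gelfand--Kirillov dimension $\nn+k$, and $I_\chi/U\chi$ is its largest ideal of
smaller dimension. There is $\delta\in Z_0$ such that
$$I_\chi=\{u\in U\mid u\delta\in U\chi\}.$$
If $\fg$ is $\gl(m|n)$ or $\osp(2|2n)$, then $I_\chi$ is the intersection of the
annihilators of the ordinary Verma modules with central character $\chi$.
\end{stm}

In this generality the error term cannot be removed.

\subsubsection{}\label{E}
\begin{stm}{Theorem}
For $\fg=\osp(3|2)$ and the central character $\chi$ of the trivial module, one
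has $I_\chi\ne U\chi$.
\end{stm}

\subsection{}
Now let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be $\gl(m|n)$ or $\osp(2|2n)$. Put
$d=\dim\fg_1$. Let $z\in\fg_0$ be a grading element, and let $x_I,y_I\in U$ span
$\Lambda^d\fg_1,\Lambda^d\fg_{-1}$. Fix a Borel subalgebra $\fb_0$ of $\fg_0$
and put $\fb^\pm=\fb_0\oplus\fg_{\pm1}$. We write $M_\fb(\mu)$ for the Verma
module of highest weight $\mu-\rho_\fb$, and $c(\mu)$ for the largest eigenvalue
of $z$ on $M_{\fb^+}(\mu)$. Angle brackets denote the two-sided ideal generated.

By \cite[6.3.4]{G1}, $x_I$ kills every atypical $M_{\fb^+}(\mu)$. We prove the
converse and treat each singly atypical weight separately. Put
$$f_j=\prod_{i=0}^{j}\bigl(z-c(\mu)+i\bigr),\qquad
P(\mu)=\langle\chi_\mu,\,f_{d-1}\rangle .$$

\subsubsection{}\label{B}
\begin{stm}{Theorem}
{\rm(i)} The intersection of the ideals $\Ann M_{\fb^+}(\mu)$, over all atypical
$\mu$, is $\langle x_I\rangle$.

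Let $\chi$ be a central character of atypicality one.

{\rm(ii)} $U\chi=I_\chi$.

{\rm(iii)} The minimal primitive ideals containing $\chi$ are the ideals
$P(\mu)$ with $\chi_\mu=\chi$.

{\rm(iv)} Let $\chi_\mu=\chi$ and $\fb\supset\fb_0$. Let $\mathcal S$ be the set
of roots of $\fg_1$ orthogonal to $\mu$, and let $\beta\in\mathcal S$. Then
$$\Ann M_\fb(\mu)=\begin{cases}
\langle\chi,\,f_d,\,x_I\rangle&\text{if all roots in $\mathcal S$ are $\fb$-positive},\\
\langle\chi,\,f_d,\,y_I\rangle&\text{if all roots in $\mathcal S$ are $\fb$-negative},\\
P(\mu)\cap P(\mu-\beta)&\text{otherwise}.
\end{cases}$$
\end{stm}

No regularity or integrality is assumed. Since
$\gl(m|n)=\mathfrak{sl}(m|n)\times\C$ for $m\neq n$, the theorem holds for these
$\mathfrak{sl}(m|n)$ too. For $\mathfrak{sl}(n|1)$ and $\osp(2|2n)$ every weight
has atypicality at most one. Together with \cite{G1}, the theorem therefore
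determines all Verma annihilators of these two series.

\subsection{}
Kostant's theorem extends across the atypical divisor once a single central
element is adjoined. Let $R=\C[\fh^*]$ and let $W$ be the Weyl group. Regard $Z$
as a subalgebra of $R^W$. The function $c$ lies in $R^W$, hence in the fraction
field of $Z$.

\subsubsection{}\label{C}
\begin{stm}{Theorem}
Let $\fg$ be $\gl(m|n)$ or $\osp(2|2n)$. The algebra $U[c]$ is finite over $U_0$.
At each weight of atypicality at most one, the localization of $Z[c]$ is that of
$R^W$, and the localization of $U[c]$ is free over it. For $\gl(n|1)$ and
$\osp(2|2n)$ one has $Z[c]=R^W$, and there is an $\ad\fg_0$-submodule
$H\subset U[c]$ such that multiplication $H\otimes R^W\to U[c]$ is bijective.
\end{stm}

We do not decide whether $U\chi=I_\chi$ for $\gl(m|n)$ when $k\ge2$. Nor do we
obtain generators of individual annihilators for $k\geq2$ or in type II.

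\subsection{}
Theorem~\ref{A} is proved by passing to a Levi subalgebra
$\gl(1|1)^k\times\fg'$ at a very general point of the family, and applying
Gorelik's theorem to $\fg'$. Reductions of this kind go back to Penkov \cite{Pe}
and Serganova \cite{Se}. The main work for the other positive results is to
exclude ideals supported at the special points. We show that $U[c]$ has
projective dimension at most one over $U_0$. Its failure to be projective is
carried by the modules on which $z$ has fewer than $d$ eigenvalues, and in
atypicality one these are small. Auslander's condition then gives the required
purity.

The algebra $U[c]$ is modelled on the quiverized Clifford algebra which
Buchweitz, Leuschke and Van den Bergh \cite{BLV} use to resolve the generic
determinant. Their Cohen--Macaulay theorem suggested Lemma~\ref{BeB}, although
we do not use it. Primitive ideals and simple modules of type I superalgebras
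were parametrized in \cite{Le,CM}, and the primitive ideals of
$\mathfrak{sl}(2|1)$ were studied in \cite{M2}. We know of no earlier description
of atypical Verma annihilators in arbitrary rank.

\subsection{Content of the paper}
Section~\ref{s2} fixes notation and contains the purity criterion.
Theorem~\ref{A} is proved in Section~\ref{s3}. In Section~\ref{s4} we study
$U[c]$ and prove Theorem~\ref{B}(i). Section~\ref{s5} completes the proofs of
Theorems~\ref{B} and~\ref{C}. Section~\ref{s6} contains the example.

\section{Preliminaries}\label{s2}

\subsection{Conventions}
The ground field is $\C$, and $\fg$ is one of $\gl(m|n)$, $\osp(m|2n)$,
$D(2,1;\alpha)$, $G(3)$, $F(4)$. All Borel subalgebras contain a fixed Cartan
subalgebra $\fh$. We put $r=\dim\fh$ and $D=\dim\fg_{\bar0}=\nn+r$. Isomorphisms
of modules are taken up to parity. A \emph{very general} point of an affine space
is one outside a suitable countable union of proper affine subspaces.

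Let $h_\beta\in R$ be the function $\mu\mapsto(\mu,\beta)$. Let $t\in R^W$ be the
product of the $h_\beta$ over the positive isotropic roots. For a quotient $A$ of
$R$ put $M_\fb(A)=U\otimes_{U(\fb)}A$, where $h\in\fh$ acts on $A$ by
$h-\rho_\fb(h)$. The modules $M_\fb(\mu)$ are the case $A=\C$, and $L_\fb(\mu)$
denotes the simple quotient. For $\fg_{\bar0}$ we write $M_0(A)$, $M_0(\nu)$,
$L_0(\nu)$.

Let $\fb'$ be obtained from $\fb$ by reflection in a simple isotropic root
$\beta$. If $(\mu,\beta)\ne0$, then $M_\fb(\mu)\cong M_{\fb'}(\mu)$. If
$(\mu,\beta)=0$, then $L_\fb(\mu)\cong L_{\fb'}(\mu+\beta)$.

\subsection{The centre}\label{centre}
We use the following theorems of Kac, Sergeev and Gorelik; see
\cite[Ch.~13]{M3} and \cite{Sg}. The action on $M_\fb(R)$ identifies $Z$,
independently of $\fb$, with the set of $F\in R^W$ such that
$F(\mu+a\beta)=F(\mu)$ whenever $a\in\C$, $\beta$ is an isotropic root and
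$(\mu,\beta)=0$. In particular
$$tR^W\subset Z,\qquad Z[t^{-1}]=R^W[t^{-1}].$$
Let $\chi_\mu$ be the maximal ideal of $Z$ defined by $\mu$.

For $\gl$ and $\osp$ we use the coordinates $x_i=(\mu,\epsilon_i)$,
$y_j=(\mu,\delta_j)$, where
$(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. The centre contains
$F_P=\sum P(x_i)-\sum P(y_j)$ for each polynomial $P$, which must be even for
$\osp$. For $\gl(m|n)$ these elements generate $Z$.

\subsubsection{}\label{core}
Let $\chi=\chi_{\mu_0}$. Choose a largest possible set $\beta_1,\dots,\beta_k$ of
linearly independent, pairwise orthogonal isotropic roots orthogonal to $\mu_0$,
and let $\fa$ be its span. The number $k$ is the \emph{atypicality} of $\chi$,
and
$$\{\mu\mid\chi_\mu=\chi\}=W(\mu_0+\fa).$$
The centralizer of the $h_{\beta_i}$ is a Levi subalgebra
$\fl=\gl(1|1)^k\times\fg'$. Here $\fg'=\gl(m-k|n-k)$ or $\osp(m-2k|2n-2k)$ in the
classical cases. For the exceptional algebras with $k=1$, $\fg'$ is $\C$,
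$\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. The \emph{core} of $\chi$ is the
restriction of $\mu_0$ to the Cartan subalgebra of $\fg'$. It is orthogonal to no
isotropic root of $\fg'$, and it is \emph{strongly typical} if it is orthogonal to
no odd root of $\fg'$.

Let $R_\chi$ be the quotient of $R/\chi R$ by its largest ideal with support of
dimension less than $k$. The \emph{universal Verma modules} with central
character $\chi$ are the $M_\fb(R_\chi)$, and
$I_\chi=\bigcap_\fb\Ann M_\fb(R_\chi)$.

\subsubsection{}\label{thick}
\begin{stm}{Lemma}
Let $\fc\subset Z$ be an ideal of finite codimension, all of whose zeros are
strongly typical. Then $\Ann M_\fb(R/\fc R)=U\fc$.
\end{stm}
\begin{proof}
We use induction on the codimension. Choose an ideal $\fc'=\fc+\C F$ with
$F\notin\fc$ and $\chi F\subset\fc$ for a maximal ideal $\chi$. An element of the
annihilator lies in $U\fc'$ by induction, so it is congruent to some $uF$ modulo
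$U\fc$. As $R[t^{-1}]$ is flat over $Z[t^{-1}]$, one has
$\fc'R/\fc R\cong R/\chi R$. Hence $u$ kills $M_\fb(R/\chi R)$. By Gorelik's
theorem \cite[Theorem~9.5]{G1}, or Duflo's if $\fg$ is even, $u\in U\chi$.
\end{proof}

\subsection{Harish-Chandra bimodules}\label{HC}
By this we mean finitely generated $U_0$-bimodules with locally finite semisimple
adjoint action. Standard references are \cite{Di,Ja}. The $\ad$-isotypic
components of such a bimodule $X$ are finite over $Z_0$. The Gelfand--Kirillov
dimension $\GK X$ is the same on both sides. It equals that of $U_0$ modulo the
left, or the right, annihilator of $X$.

Kostant's theorem gives $\GK(U_0/U_0\fj)=\nn+\dim Z_0/\fj$ for an ideal
$\fj\subset Z_0$, and $U_0\fj$ is prime if $\fj$ is prime. Every nonzero ideal of
$U_0$ meets $Z_0$. Prime ideals of $U_0$ are intersections of primitive ideals.
Each primitive ideal is some $\Ann L_0(\nu)$, and finitely many have a given
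central character. If a primitive ideal is not centrally generated, the quotient
has dimension at most $\nn-2$.

\subsubsection{}\label{BG}
\begin{stm}{Lemma}
Let $\nu$ be dominant for its integral roots, and let $\fm\subset Z_0$ be the
central character of $M_0(\nu)$. Let $A$ be the localization of $R/\fm^jR$ at
$\nu$. If $X$ is a Harish-Chandra bimodule with $X\fm^j=0$, then $X$ and
$X\otimes_{U_0}M_0(A)$ have the same left annihilator.
\end{stm}
\begin{proof}
This is the argument of \cite{BG,So}. The module $M_0(A)$ is projective in
category $\mathcal O$ over $A$. So the $\ad$-finite part $\mathcal F$ of
$\Hom_A(M_0(A),-)$ is exact. From the case $A=\C$ one gets
$\mathcal F(M_0(A))=U_0\otimes_{Z_0}A$. Presenting $X$ by bimodules
$V\otimes U_0/U_0\fm^j$ with $V$ finite dimensional, we obtain
$\mathcal F(X\otimes_{U_0}M_0(A))=X\otimes_{Z_0}A$. This contains $X$, because $A$
is free over $Z_0/\fm^j$.
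\end{proof}

\subsubsection{}\label{big}
Let $\Sigma$ be the $W$-stable set of sums $\frac12\sum\pm\beta$ over the positive
odd roots. As a $\fg_{\bar0}$-module, $M_\fb(A)$ has a finite filtration by
modules $M_0(A)$ with the parameter shifted by elements of $\Sigma$. Similarly
$U\otimes_{U_0}M_0(\nu)$ is filtered by modules $M_\fb(\nu+\zeta)$,
$\zeta\in\Sigma$.

\smallskip
\begin{stm}{Lemma}
Suppose that all associated primes of $A$ have dimension $k$. Then each nonzero
ideal $J$ of $U/\Ann M_\fb(A)$ has $\GK J\ge\nn+k$.
\end{stm}
\begin{proof}
Some subquotient of $JM_\fb(A)$ is a nonzero $A$-stable submodule of a factor of
the filtration. We may shrink it so that it is killed by an associated prime
$\mathfrak q$. After localizing at $\mathfrak q$, it contains a Verma module over
the residue field. By Duflo's theorem over that field, the left annihilator of
$J$ in $U_0$ lies in $U_0\fj$ for a prime $\fj\subset Z_0$ of dimension $k$.
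\end{proof}

\subsection{A purity criterion}
A module is \emph{pure of dimension} $a$ if all its nonzero submodules have
Gelfand--Kirillov dimension $a$. Let $\Lambda$ be the enveloping algebra of a
finite dimensional Lie algebra. The grade of a finitely generated
$\Lambda$-module $N$, that is, the least $i$ with $\Ext^i(N,\Lambda)\neq0$, equals
$\GK\Lambda-\GK N$. If the grade is at least $i$, then $\Ext^i(N,\Lambda)$ is zero
or pure of grade $i$. See \cite{Bj,Lv}.

\subsubsection{}\label{pure}
\begin{stm}{Lemma}
Let $U_0\to A$ be an algebra homomorphism making $A$ a finitely generated left
$U_0$-module with $\pd A\le e+1$. Put $X=\Ext^{e+1}_{U_0}(A,U_0)$. Let
$s,g_1,\dots,g_j\in A$ be central, and let a bar denote inverting $s$ and
dividing by the $g_i$. Assume that $s$ is a nonzero scalar in $\bar A$ and that
$$\GK\bar A\le D-e-j,\qquad \GK\bar X\le D-e-j-2.$$
Then the Koszul complex of $g_1,\dots,g_j$ on $A[s^{-1}]$ has no higher homology,
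and $\bar A$ is pure of dimension $D-e-j$.
\end{stm}
\begin{proof}
Put $\Lambda=U_0[y]$ and $\ell=e+j+2$. Let $C$ be the Koszul complex of
$1-sy,g_1,\dots,g_j$ on $A[y]$. Its homology is the Koszul homology in question.
It consists of finitely generated $\bar A$-modules, so it has grade at least
$\ell-1$ over $\Lambda$. Since $\pd A\leq e+1$, the complex
$C^*=R\Hom_\Lambda(C,\Lambda)$ has cohomology only in degrees $\ell-1$ and $\ell$.
These groups are $H^{\ell-1}=\Ext^{\ell-1}(\bar A,\Lambda)$, of grade at least
$\ell-1$, and $H^\ell=\bar X$, of grade at least $\ell+1$.

Consider the spectral sequence $\Ext^p(H^q,\Lambda)\Rightarrow H_{q-p}(C)$. All
terms with $q>p$ vanish, and so does $\Ext^\ell(H^\ell,\Lambda)$. Thus $C$ has no
higher homology, and $\bar A$ embeds in $\Ext^{\ell-1}(H^{\ell-1},\Lambda)$, which
is pure of grade $\ell-1$.
\end{proof}

\section{Central characters of arbitrary atypicality}\label{s3}

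In this section $\chi$ has strongly typical core. We keep the notation
of~\ref{core}, and primes refer to $\fg'$.

\subsection{}
Choose $\xi\in\sum\C h_{\beta_i}$ with $\re\gamma(\xi)\ne0$ for all roots $\gamma$
outside $\fl$. It defines a parabolic subalgebra $\fp=\fl\oplus\fu$. Take a Borel
subalgebra $\fb\subset\fp$. The weight $\rho_\fu$ is a character of $\fl$, and
$\rho_\fb(\xi)=0$.

In the $i$-th factor $\gl(1|1)$ choose root vectors $u_i^\pm$ of weights
$\pm\beta_i$ with $[u_i^+,u_i^-]=h_{\beta_i}$. Put $p_i=u_i^+u_i^-$ and
$q_i=u_i^-u_i^+$, so that $p_i+q_i=h_{\beta_i}$. The centre of $U(\gl(1|1))$ is
spanned by $1$ and the elements with Harish-Chandra image $h_{\beta_i}G$, where
$G$ is a polynomial. Evaluating on two-dimensional Verma modules shows that such
an element is
\begin{equation}\label{gl11}
p_i\,G(\,\cdot-\beta_i/2)+q_i\,G(\,\cdot+\beta_i/2).
\end{equation}

\subsubsection{}\label{generic}
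\begin{stm}{Proposition}
Let $\nu_0\in\fh^*$, and let $\nu$ be very general in $\nu_0+\fa$. Let $N$ be a
$\fg$-module of finite length with $\chi N=0$. Assume that its composition
factors are of the form $L_\fb(\mu)$ with $\mu\in\nu+\frac12\mathbb Z\Delta$,
where $\Delta$ is the root system. Then $I_\chi N=0$.
\end{stm}
\begin{proof}
Step 1. Let $L_\fb(\mu)$ be a composition factor. Then $\mu\in w(\mu_0+\fa)$ for
some $w\in W$. Since $\nu$ is very general, $w\fa=\fa$. Hence $\mu\perp\fa$, and
the restriction of $\mu$ to $\fh'$ is strongly typical and lies in a finite set
independent of $\nu$.

It follows that $\xi$ vanishes on the highest weight of every composition factor.
So $N$ is generated by the generalized null space of $\xi$, and this space is
killed by $\fu$. Let $N'$ be this $\fl$-module twisted by $\rho_\fu$. An element of
$Z$ acts on it as the element of $Z(\fl)$ with the same Harish-Chandra image. The
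$h_{\beta_i}$ act nilpotently on $N'$. The ideal $\fc=\Ann_{Z'}N'$ has finite
codimension and only strongly typical zeros.

Step 2. We claim that $p_i$ and $q_i$ kill $N'$. Let $v\in N'$ be a generalized
eigenvector of $\fh$ and $Z'$.

Suppose that $\fg$ is $\gl$ or $\osp$. We may take $\beta_i=\epsilon_i-\delta_i$.
Put $G_P(x,y)=(P(x)-P(y))/(x-y)$. By \eqref{gl11}, $F_P$ acts on $N'$ as
$$F_P'+\sum_{i=1}^k\Bigl(p_iG_P(x_i-\tfrac12,y_i-\tfrac12)
+q_iG_P(x_i+\tfrac12,y_i+\tfrac12)\Bigr).$$
On $v$ the elements $x_i,y_i$ have a common generalized eigenvalue $b_i$. The
$4k$ numbers $\pm(b_i\pm\frac12)$ are distinct. They also differ from the
coordinates of the core, from those of the zeros of $\fc$, and from the negatives
of these. Choose $P$, even in the $\osp$ case, which vanishes to high order at all
these coordinates and at all the points $b_l\pm\frac12$ but one, where $P(u)-u$
vanishes to high order instead. Then $F_P\in\chi$, and $F_P'\in\fc$ because
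$Z'[t'^{-1}]=R'^{W'}[t'^{-1}]$. Hence $F_Pv$ is $p_iv$ or $q_iv$, according to the
point chosen. So both vanish.

Suppose that $\fg$ is exceptional and $k=1$. For $f\in R^W$ the element $tf$ lies
in $\chi$. It acts by \eqref{gl11} with $G=tf/h_{\beta_1}$. The two values of $G$
relevant to $v$ are taken at points $\omega\pm\beta_1/2$, where $\omega$ is very
general on a line parallel to $\beta_1$. The function $t/h_{\beta_1}$ is nonzero at
both points. They are not $W$-conjugate: a conjugating element would fix $\beta_1$
and translate the line, which is impossible for an element of finite order.
Choosing $f$ nonzero at one point and vanishing to high order at the other gives
the claim.

Step 3. Thus $N'$ is a module over
$$\bigotimes_i U(\gl(1|1))/\langle p_i,q_i\rangle\ \otimes\ U'/U'\fc .$$
The $i$-th factor is free with basis $1,u_i^+,u_i^-$ over a polynomial ring in one
variable. It acts faithfully on the sum of the two universal Verma modules of
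$\gl(1|1)$ with $h_{\beta_i}=0$, one for each Borel subalgebra. The last factor
acts faithfully on $M'(R'/\fc R')$ by Lemma~\ref{thick}. Put
$A=R/(h_{\beta_1},\dots,h_{\beta_k},\fc)$. The tensor product then acts faithfully
on the sum $M$ of the Verma $\fl$-modules over $A$ for $2^k$ Borel subalgebras of
$\fl$.

Modulo the $p_i,q_i$, an element $F\in Z$ is congruent to its restriction to
$h_{\beta_1}=\dots=h_{\beta_k}=0$, which lies in $Z'$. For $F\in\chi$ this
restriction kills $N'$, so it lies in $\fc$. Hence $\chi A=0$. As $A$ is finite and
free over a polynomial ring in $k$ variables, it is a quotient of $R_\chi$.
Therefore $I_\chi$ kills the module induced from $M$.

Since $U$ is free over $U(\fp)$, the annihilator of a module induced from a
$\fp$-module $Y$ is the largest two-sided ideal inside $U\Ann_{U(\fp)}Y$. So
$I_\chi$ kills the module induced from $N'$, of which $N$ is a quotient.
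\end{proof}

\subsubsection{}\label{ordinary}
{\em Remark.} For $\gl(m|n)$ and $\osp(2|2n)$ the elements $F_P'$ generate $Z'$
when $k>0$, so $\fc$ is maximal. One can then use ordinary Verma modules in
Step~3, for $\fg'$ by Gorelik's theorem. Thus $N$ is killed by the intersection
$I'_\chi$ of the annihilators of the ordinary Verma modules with central
character $\chi$.

\subsection{Proof of Theorem~\ref{A}}\label{proofA}
Put $\bar U=U/U\chi$ and $\mathcal T=I_\chi/U\chi$. Suppose that a maximal ideal
$\fm\subset Z_0$ lies in the support of $\bar U$ as a right $Z_0$-module. By
Lemma~\ref{BG}, $\bar U\otimes_{U_0}M_0(\nu)\ne0$ for a dominant $\nu$ defining
$\fm$. By~\ref{big}, $\chi_{\nu+\zeta}=\chi$ for some $\zeta\in\Sigma$. So the
support lies in the image of the finite union
\begin{equation}\label{supp}
\bigcup_{\zeta\in\Sigma}\ (\mu_0+\zeta+\fa).
\end{equation}
In particular $\GK\bar U\le\nn+k$.

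Let $\nu$ be very general in one of these subspaces, and let $\fm$ be the
corresponding ideal. The even roots integral on $\nu$ are roots of $\fg'$. After
conjugating by $W'$, we may assume that $\nu$ is dominant. For $A$ as in
Lemma~\ref{BG}, Proposition~\ref{generic} applies to
$\bar U\otimes_{U_0}M_0(A)$. That lemma then gives
$\mathcal T\subset\bar U\fm^j$ for all $j$. By Krull's intersection theorem,
applied to each isotypic component, $\mathcal T$ vanishes after localizing at
$\fm$.

As $\mathcal T$ is finitely generated, there is $\delta\in Z_0$ with
$\mathcal T\delta=0$ which vanishes identically on none of the subspaces in
\eqref{supp}. Hence $\GK\mathcal T<\nn+k$. On the other hand, by Lemma~\ref{big}
every nonzero ideal of $U/\Ann M_\fb(R_\chi)$ has dimension at least $\nn+k$. This
proves the first sentence of the theorem.

On each factor of the filtration of $M_\fb(R_\chi)$ in~\ref{big}, $\delta$ acts by
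a non-zero-divisor of $R_\chi$. So it becomes bijective over the total ring of
fractions of $R_\chi$. Since $M_\fb(R_\chi)$ is free over $R_\chi$, the inclusion
$u\delta\in U\chi$ implies $u\in I_\chi$. This proves the second sentence.

For $\gl(m|n)$ and $\osp(2|2n)$, Remark~\ref{ordinary} lets us repeat the argument
with $I'_\chi\supset I_\chi$. We find that $I'_\chi/U\chi$ has smaller dimension
than $\bar U$, so $I'_\chi=I_\chi$. \qed

\section{Adjoining the top degree}\label{s4}

In this section and the next, $\fg$ is $\gl(m|n)$ or $\osp(2|2n)$. We omit the
subscript $\fb^+$. Projective dimension, rank and purity refer to left
$U_0$-modules.

\subsection{Notation}
The $(U,U_0)$-bimodule $K=U/U\fg_1$ is the sum of the free right $U_0$-modules
$K_l=\Lambda^l\fg_{-1}\cdot U_0$, $0\le l\le d$. One has
$M(\mu)=K\otimes_{U_0}M_0(\mu+\rho_1)$, where $\rho_1$ is the half-sum of the roots
of $\fg_1$. The Verma modules have zero common annihilator \cite{LM}, so $U$ acts
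faithfully on $K$.

Since $\rho_1$ is $W$-invariant, we may identify $R^W$ with $Z_0$ acting on $K$
from the right. Then $Z\subset R^W$ acts in the usual way, and $c$ is right
multiplication by $z$. If $\fm_\mu\subset R^W$ is the maximal ideal of $\mu$,
Duflo's theorem gives
\begin{equation}\label{annK}
\Ann M(\mu)=\Ann(K/K\fm_\mu).
\end{equation}
We normalize $x_I,y_I$ so that $x_Iy_I$ acts on $K_0$ as $t$; see
\cite[6.3.3]{G1}. Then $y_Ix_I$ acts on $K_d$ as $t$.

\subsubsection{}
For the moment let $c$ be a central variable, and define
$$B=U[c]\Big/\Bigl\langle\,\prod_{l=0}^d(c-z-l)\Bigr\rangle .$$
Let $e_0,\dots,e_d\in B$ be the spectral idempotents of $c-z$. They commute with
$U_0$, and $ue_l=e_{l\mp1}u$ for $u\in\fg_{\pm1}$, where $e_{-1}=e_{d+1}=0$. The
algebra $B$ acts on $K$, with $e_l$ projecting onto $K_l$. One has
$x_I=e_0x_Ie_d$ and $e_0Be_d=U_0x_I$. We shall use the quotients
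$$B^+=B/\langle x_I\rangle,\quad E=B/\langle e_d\rangle,\quad
E'=B/\langle e_0\rangle,\quad B''=B/\langle e_0,e_d\rangle .$$

\subsection{Projective dimension}
\subsubsection{}\label{res}
\begin{stm}{Lemma}
For $0\le l\le d$ there is an exact sequence
$$0\to U\Lambda^{l+1}\fg_1\oplus U\Lambda^{d-l+1}\fg_{-1}\to U\to Be_l\to0 .$$
Hence $\pd B\le1$ and $B$ has rank $4^d$. The modules $Be_0=K$ and
$Be_d=U/U\fg_{-1}$ are free.
\end{stm}
\begin{proof}
Identify $U[c]/U[c](c-z-l)$ with $U$. On elements of degree $j$ for $\ad z$, the
operator $c-z$ acts by $l-j$. So $Be_l$ is the quotient of $U$ by the left ideal
generated by the elements of degree greater than $l$ or less than $l-d$. By the
PBW theorem, this ideal is the sum of the two left ideals in the statement. They
are free, of ranks $2^d\sum_{j>l}\binom dj$ and $2^d\sum_{j<l}\binom dj$. The first
kills $K_j$ for $j\le l$, and the second kills $K_j$ for $j\ge l$. Their
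intersection therefore kills $K$, so it is zero. Thus $Be_l$ has rank
$2^d\binom dl$.
\end{proof}

\subsubsection{}\label{BeB}
\begin{stm}{Lemma}
Right multiplication by $y_I$ embeds $Be_d$ in $K$. Multiplication
$Be_d\otimes_{U_0}e_dB\to Be_dB$ is bijective. The modules $E$, $E'$ and $B^+$ have
rank zero and projective dimension at most one.
\end{stm}
\begin{proof}
Every nonzero submodule of $Be_d=\Lambda\fg_1\cdot U_0e_d$ meets $x_IU_0e_d$. On
this subspace the first map is injective, since $x_Iy_I$ acts on $K_0$ as $t$.

Let $y_J$, $J\subset I$, be the monomial basis of $\Lambda\fg_{-1}$. The $e_dy_J$
span $e_dB$ as a left $U_0$-module. Suppose that $\sum a_Je_dy_J=0$ with
$a_J\in Be_d$. Applying this to $y_{I\setminus J}\in K$ gives $a_Jy_I=0$, so
$a_J=0$. Hence $e_dB$ is free on the $e_dy_J$, and the multiplication map is
bijective.

So $Be_dB$ is free of rank $4^d$. With Lemma~\ref{res} this gives the assertion
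for $E$. The case of $E'$ follows by exchanging $\fg_1$ and $\fg_{-1}$. Finally
$\langle x_I\rangle=Be_0Be_dB$, so there is an exact sequence
$$0\to E'e_d\otimes_{U_0}e_dB\to B^+\to E\to0 .$$
Its first term is a sum of $2^d$ copies of the direct summand $E'e_d$ of $E'$.
\end{proof}

\subsection{Short modules}
Call $L(\mu)$ \emph{short} if $z$ has fewer than $d$ eigenvalues on it.

\subsubsection{}\label{short}
\begin{stm}{Lemma}
{\rm(i)} Each $W$-orbit of atypicality at most one contains a weight $\mu$ such
that $M_0(\mu+\rho_1)$ is simple and $L(\mu)$ is not short.

{\rm(ii)} Only finitely many short modules $L(\mu)$ have a given central
character of atypicality one.
\end{stm}
\begin{proof}
Pass from $\fb^+$ to $\fb^-$ by $d$ odd reflections, and follow the parameter
$\mu$ of the simple module. Call a step a \emph{coincidence} if its root $\beta$ is
orthogonal to the current $\mu$. At a coincidence the highest weight is unchanged
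and $\mu$ becomes $\mu+\beta$. At any other step the highest weight drops by
$\beta$ and $\mu$ is unchanged. So $L(\mu)$ is short exactly when there are at
least two coincidences.

For $\gl(m|n)$ use the roots $\epsilon_i-\delta_j$ with $j$ increasing and, for
fixed $j$, with $i$ decreasing. Let the first coincidence be $x_i=y_j=a$. Both
coordinates become $a+1$. In atypicality one, a second coincidence must involve
one of them. So $a+1=x_{i'}$ with $i'<i$, or $a+1=y_{j'}$ with $j'>j$. These are
coordinates of the core, which gives (ii). Neither equality can hold if the real
parts of the $x_i$ increase and those of the $y_j$ decrease. For such $\mu$ the
module $M_0(\mu+\rho_1)$ is simple, which gives (i).

For $\osp(2|2n)$ use the roots
$\epsilon-\delta_1,\dots,\epsilon-\delta_n,\epsilon+\delta_n,\dots,\epsilon+\delta_1$.
The $l$-th one pairs with $\mu$ to $x-w_l$, where
$w=(y_1,\dots,y_n,-y_n,\dots,-y_1)$. A coincidence $x=w_l=a$ raises $x$ and $w_l$
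by one and lowers $w_{2n+1-l}$ by one. A second coincidence requires $a+1$ to be
$-a-1$ or, up to sign, a coordinate of the core. It cannot occur if the real parts
of the $w_l$ decrease, and then $M_0(\mu+\rho_1)$ is simple.
\end{proof}

\subsubsection{}\label{small}
\begin{stm}{Proposition}
One has $\GK B''\le D-2$. If $\chi$ has atypicality one, then
$\GK(B''/\chi B'')\le\nn-2$.
\end{stm}
\begin{proof}
Let $A$ be either algebra. For $1\le l\le d-1$ put
$A_l=A/\langle e_0,\dots,e_{l-1}\rangle$. In $A_l$ one has $\fg_1e_l=0$ and
$e_l\fg_{-1}=0$. So $e_lA_le_l=U_0/\fk_l$ for an ideal $\fk_l$, and $A_le_lA_l$ is a
quotient of $\Lambda\fg_{-1}\otimes(U_0/\fk_l)\otimes\Lambda\fg_1$. It suffices to
bound $\GK(U_0/\fk_l)$.

Suppose that $\fk_l$ kills $L_0(\mu+\rho_1)$. Then $L(\mu)$ is a quotient of
$A_le_l\otimes_{U_0}L_0(\mu+\rho_1)$, so it is short. By Lemma~\ref{short}(i),
$\fk_l$ lies in no ideal $U_0\fm_\mu$ with $\mu$ of atypicality at most one.

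By~\ref{HC}, a prime ideal of $U_0$ with quotient of dimension at least $D-1$ is
zero or is generated by one central element. It therefore lies in $U_0\fm_\mu$ for
all $\mu$ on a hypersurface. The weights of atypicality at least two have
codimension at least two. This proves the first bound.

For $A=B''/\chi B''$, Lemma~\ref{short}(ii) shows that only finitely many primitive
ideals contain $\fk_l$. So all primes containing $\fk_l$ are primitive. None of them
is centrally generated, which proves the second bound.
\end{proof}

\subsubsection{}\label{ext}
Right multiplication makes $X=\Ext^1_{U_0}(B,U_0)$ a left $B$-module. Since $Be_0$
and $Be_d$ are free, $X$ is a $B''$-module. The resolution in Lemma~\ref{res} is one
of Harish-Chandra bimodules, so $X$ is a Harish-Chandra bimodule. Consequently
$$\GK X\le D-2,\qquad \GK(X/\chi X)\le\nn-2$$
for every $\chi$ of atypicality one.

\subsubsection{}\label{ends}
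We shall use the following observation several times. Let $A$ be a quotient of
$B$ which is pure of dimension greater than $\GK(A/\langle e_0,e_d\rangle)$. Then
$A$ has no nonzero left ideal killed on the left by $e_0$ and $e_d$. By the
symmetry of dimension in~\ref{HC}, it has no nonzero two-sided ideal killed on the
right by $e_0$ and $e_d$. In particular $A$ acts faithfully on $Ae_0\oplus Ae_d$.

\subsubsection{}\label{embed}
\begin{stm}{Corollary}
The algebra $B$ acts faithfully on $K$, so it is the subalgebra $U[c]$ of
$\End_{U_0}(K)$. The algebra $B^+$ is pure of dimension $D-1$, and $t=0$ in $B^+$
and in $E$.
\end{stm}
\begin{proof}
Apply Lemma~\ref{pure} with $s=1$ and $j=0$, taking $e=0$ for $B$ and $e=1$ for
$B^+$. Its hypotheses hold by~\ref{res}, \ref{BeB} and~\ref{ext}. So $B$ is pure of
dimension $D$, and $B^+$ is pure of dimension $D-1$. By Proposition~\ref{small},
the observation~\ref{ends} applies to both.

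As $Be_0=K$ and $Be_d$ embeds in $K$, the action of $B$ on $K$ is faithful. In $B$
one has $te_0=x_Iy_Ie_0$ and $te_d=y_Ix_Ie_d$. So $t$ kills $B^+e_0$ and $B^+e_d$,
whence $t=0$ in $B^+$. The algebra $E$ is a quotient of $B^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}(i)}\label{faithful}
Put $A=B^+$ and $\fj=tR^W$. Since $x_IK=K_0t$, one has $Ae_0=K/K\fj$. Consider right
multiplication by $y_I$ as a map $Ae_d\to Ae_0$. Before passing to the quotient,
it maps $e_dBe_d=U_0e_d$ bijectively onto $K_d$. As $\fj$ kills $A$, it is injective
on $e_dAe_d$. Also $e_0Ae_d=0$. So its kernel is a left ideal killed by $e_0$ and
$e_d$, and this is zero by~\ref{ends}. Thus $Ae_d$ embeds in $Ae_0$. By~\ref{ends}
again, $A$ acts faithfully on $K/K\fj$.

The element $t$ is squarefree and $K$ is free over $R^W$. By \eqref{annK}, the
common annihilator of the atypical $M(\mu)$ is that of $K/K\fj$, which is
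$U\cap Bx_IB$. Finally $cx_I=zx_I$ in $B$, so $Bx_IB=Ux_IU$. \qed

\section{Central characters of atypicality one}\label{s5}

Fix $\chi=\chi_\mu$ of atypicality one, and put $c_0=c(\mu)$ and $S=Z[c]\subset R^W$.
By Corollary~\ref{embed}, $S$ is central in $B$.

\subsection{Local coordinates}
\subsubsection{}\label{coord}
\begin{stm}{Lemma}
There are $s\in Z\setminus\chi$ and $g_1,\dots,g_{r-2}\in\chi$ such that
\begin{enumerate}
\item[(a)] $S[s^{-1}]=R^W[s^{-1}]$;
\item[(b)] $\chi Z[s^{-1}]=\sum g_iZ[s^{-1}]+tS[s^{-1}]$;
\item[(c)] $t,g_1,\dots,g_{r-2},c-c_0$ generate $\fm_\mu R^W[s^{-1}]$.
\end{enumerate}
For $\gl(n|1)$ and $\osp(2|2n)$ one can take $s=1$.
\end{stm}
\begin{proof}
For $\gl(m|n)$ put $\pi_0=\prod(u-x_i)$ and
$\pi_1=\prod(u-y_j)=u^n+b_1u^{n-1}+\dots+b_n$. The coefficients of the expansion
$\pi_0/\pi_1=\sum h_ju^{-j}$ at infinity generate $Z$, and $S=Z[b_1]$. Let $s$ be the
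Hankel determinant $\det(h_{i+j-1})_{1\le i,j\le n-1}$. At $\mu$ the reduced
denominator of $\pi_0/\pi_1$ has degree $n-1$, so $s(\mu)\ne0$ by Kronecker's
criterion. The equations
$$h_{i+n}+b_1h_{i+n-1}+\dots+b_nh_i=0\qquad(1\le i\le n-1)$$
express $b_2,\dots,b_n$, and then the coefficients of $\pi_0$, as elements of
$S[s^{-1}]$. This is (a).

On the locus $t=0$, $s\neq0$ one has $\pi_i=(u-a)\sigma_i$, with $\sigma_0,\sigma_1$
monic and coprime. The coefficients of $\sigma_1$ solve a linear system with the
same Hankel matrix. So the $r-2$ coefficients of $\sigma_0,\sigma_1$ are
restrictions of elements of $Z[s^{-1}]$. Conversely, the $h_j$ restrict to
polynomials in them. Hence $R^W[s^{-1}]/(t)$ is the polynomial ring in these
coefficients and $c$, with $s$ inverted. The image of $Z[s^{-1}]$ is obtained by
omitting $c$. Lift the coefficients, subtract their values at $\mu$, and clear
denominators. This gives elements $g_i$ satisfying (b) and (c).

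For $\osp(2|2n)$ write $\prod(u-y_j^2)=(u-x^2)\sigma(u)\pm t$. The $n-1=r-2$
coefficients of $\sigma$ lie in $Z$. Together with $t$ and $c$ they generate $R^W$.
Modulo $t$ they generate the image of $Z$, by~\ref{centre}. The three assertions
follow.
\end{proof}

\subsubsection{}\label{fibres}
For a quotient $A$ of $B$ put $\bar A=A/\langle\chi,c-c_0\rangle$. Then
$$\bar B=U/\langle\chi,f_d\rangle,\qquad
\bar B^+=U/\langle\chi,f_d,x_I\rangle,\qquad \bar E=U/P(\mu).$$
Each line in \eqref{supp} meets a level set of $z$ in one point. So these algebras
have finite support over $Z_0$ and dimension at most $\nn=D-r$.

\smallskip
\begin{stm}{Proposition}
The algebras $\bar B$, $\bar B^+$ and $\bar E$ are pure of dimension $\nn$. The
algebra $U/U\chi$ is pure of dimension $\nn+1$. The Koszul complex of
$t,g_1,\dots,g_{r-2},c-c_0$ on $B[s^{-1}]$ has no higher homology.
\end{stm}
\begin{proof}
We apply Lemma~\ref{pure}, using Lemma~\ref{coord} to identify the quotients.

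For $B$ take $e=0$ and the $r$ elements $t,g_i,c-c_0$. The bound on $\bar X$ is
in~\ref{ext}.

For $B^+$ and $E$, where $t=0$, take $e=1$ and the $r-1$ elements $g_i,c-c_0$. Here
$\Ext^2$ vanishes by Lemma~\ref{BeB}.

Since $tS\subset Z$, the ideal $tB$ of $B$ lies in $U$, and it is isomorphic to $B$.
So $Q=U/tB$ has $\pd Q\le2$, and $\Ext^2_{U_0}(Q,U_0)$ is the module $X$
of~\ref{ext}. Take $e=1$ and the $r-2$ elements $g_i$. By Lemma~\ref{coord}(b), the
resulting quotient of $Q$ is $U/U\chi$. It has dimension $\nn+1=D-1-(r-2)$ by
Theorem~\ref{A}. As $t=0$ in $B''$, the resulting quotient of $X$ is $X/\chi X$, of
dimension at most $\nn-2$.
\end{proof}

By Proposition~\ref{small}, the observation~\ref{ends} applies to $\bar B^+$ and
$\bar E$.

\subsection{Proof of Theorem~\ref{B}(ii)--(iv)}
\subsubsection{}
The ideal $I_\chi/U\chi$ has dimension less than $\nn+1$ by Theorem~\ref{A}. It lies
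in a pure algebra of dimension $\nn+1$, so it is zero. This is (ii).

\subsubsection{}
Since $t(\mu)=0$, the bottom component of $M(\mu)$ generates a proper submodule. So
$L(\mu)$ is killed by $P(\mu)$. The ideal $P(\mu)$ depends only on $W\mu$. Choose
$\mu$ in its orbit so that $M_0(\mu+\rho_1)$ is simple, and let $J$ be the
annihilator of $L(\mu)$ in $\bar E$.

The algebra $e_0\bar Ee_0$ is a quotient of $U_0/U_0\fm_\mu$, which acts faithfully
on $e_0L(\mu)=M_0(\mu+\rho_1)$. Hence $e_0Je_0=0$. By~\ref{ends}, first $Je_0=0$ and
then $J=0$. Thus $P(\mu)=\Ann L(\mu)$ is primitive.

Every primitive ideal of $U$ is the annihilator of a simple highest weight module
\cite{M1}. So every primitive ideal containing $\chi$ contains some $P(\mu)$. All
the prime algebras $U/P(\mu)$ have dimension $\nn$, so there are no proper
inclusions among the $P(\mu)$. This is (iii).

\subsubsection{}
The argument of~\ref{faithful} applies to $A=\bar B^+$ and $\fj=\fm_\mu$. It shows
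that $\bar B^+$ acts faithfully on $K/K\fm_\mu$. By \eqref{annK},
$$\Ann M_{\fb^+}(\mu)=\langle\chi,f_d,x_I\rangle .$$
Exchanging $\fg_1$ and $\fg_{-1}$ gives
$\Ann M_{\fb^-}(\mu)=\langle\chi,f_d,y_I\rangle$. If all roots in $\mathcal S$ have
the same sign for $\fb$, then odd reflections identify $M_\fb(\mu)$ with one of
these two modules.

Suppose that both signs occur. The module $M=M_\fb(\mu)$ has the same character as
$M(\mu)$, so it is a $\bar B$-module. Let $I_+$ be the set of $\fb$-positive roots of
$\fg_1$, and let $v$ be the highest weight vector. Reflecting in the roots of $I_+$
one at a time shows that $x_{I_+}y_{I_+}v$ is a multiple of
$\prod_{\gamma\in I_+}(\mu,\gamma)\,v=0$. By \cite[6.3.4]{G1} this implies $x_IM=0$.
Symmetrically $y_IM=0$.

The images of $P(\mu)$ and $P(\mu-\beta)$ in $\bar B$ are $P=\langle e_d\rangle$ and
$P'=\langle e_0\rangle$. Hence $PP'+P'P=\langle x_I,y_I\rangle$ kills $M$, and so does
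$(P\cap P')(P+P')$. The image of $P\cap P'$ in $U/\Ann M$ is therefore a right
module over $\bar B/(P+P')$. It has dimension at most $\nn-2$, so it is zero by
Lemma~\ref{big}.

Conversely, $M$ and $M(\mu)$ have the same composition factors. Let $V$ be the simple
Verma submodule of $M_0(\mu+\rho_1)$. Then $K\otimes_{U_0}V\subset M(\mu)$ has a simple
quotient with top component $V$, whose annihilator is $P(\mu)$ by the proof of
(iii). The submodule generated by $y_IV$ is killed by $e_0$, hence by
$P(\mu-\beta)$. Its simple quotient contains the Verma $\fg_0$-module $y_IV$, so its
annihilator has a quotient of dimension $\nn$ and equals $P(\mu-\beta)$. Thus
$\Ann M\subset P(\mu)\cap P(\mu-\beta)$, and (iv) is proved. \qed

\subsection{Proof of Theorem~\ref{C}}
Finiteness is Lemma~\ref{res}. After inverting $t$, the algebras $U[c]$ and $Z[c]$
become $U[t^{-1}]$ and $R^W[t^{-1}]$. So at typical weights the assertion is
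\cite[Theorem~7.2.1]{G1}.

Let $\mu$ have atypicality one. By Lemma~\ref{coord}(a), $Z[c]$ and $R^W$ agree near
$\mu$. Let $V$ be a simple finite dimensional $\fg_0$-module. Then
$\Hom_{\fg_0}(V,B[s^{-1}])$ is finitely generated over $R^W[s^{-1}]$, because $B$
embeds in $\End_{U_0}(K)$. By Proposition~\ref{fibres} and Lemma~\ref{coord}(c), it has
no higher Koszul homology for a regular system of parameters at $\fm_\mu$. So it is
free at $\fm_\mu$.

For $\gl(n|1)$ and $\osp(2|2n)$ we have $S=R^W$, and all weights are covered. Each
$\Hom_{\fg_0}(V,B)$ is then projective over the polynomial ring $R^W$, hence free by
the Quillen--Suslin theorem. Bases of these modules define $H$. \qed

\section{The superalgebra $\osp(3|2)$}\label{s6}

We prove Theorem~\ref{E}. Here $R=\C[x,y]$ and $t=x^2-y^2$. One has
$Z=\C\oplus tR^W$, $\chi=tR^W$ and $R_\chi=R/(t)$. Let $V=\C^{3|2}$ be the natural
module, and let $v_0$ span its zero weight space.

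\subsection{A covariant of degree five}
By Sergeev's theorem \cite{Sg}, there is an invariant polynomial on $\osp(4|2)$
which restricts to $x_1x_2(x_1^2-y^2)(x_2^2-y^2)$ on the Cartan subalgebra. As a
$\fg$-module, $\osp(4|2)=\fg\oplus V$. Take the component of this polynomial which
is linear in $V$, and symmetrize it. We obtain a homomorphism $\phi:V\to U$ for the
adjoint action, of degree five. The symbol of $\phi(v_0)$ restricts to a nonzero
multiple of $xy^2t$ on $\fh$.

Contracting $\phi\otimes\phi$ with the invariant form on $V$ gives a central element
$F\in Z$. Its leading term is a nonzero multiple of $x^2y^4t^2$, so $F$ has degree
ten. The space $\phi(V)$ kills the trivial module, so $F\in\chi$.

\subsubsection{}
\begin{stm}{Lemma}
One has $\phi(V)\subset I_\chi$.
\end{stm}
\begin{proof}
Let $M=M_\fb(\mu)$ with $\mu$ a general point of $t=0$. The module $V\otimes M$ is
filtered by $M$ and four Verma modules on which $t\ne0$. So its component with
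generalized central character $\chi$ is $M$. The covariant $\phi$ defines
homomorphisms $M\to V\otimes M\to M$. Each is a scalar on that component, and each
vanishes exactly when $\phi(V)M=0$. Their composite is $\pm F(\mu)=0$. Hence
$\phi(V)M=0$. As $R_\chi$ is reduced, the lemma follows.
\end{proof}

\subsubsection{}\label{div}
\begin{stm}{Lemma}
$F$ is divisible by $G=(x^2-\frac14)(y^2-\frac14)y^2$.
\end{stm}
\begin{proof}
If $\phi(v_0)$ kills the highest weight vector of $L_\fb(\mu)$, then $\phi(V)$ kills
$L_\fb(\mu)$ by \cite[Lemma~4.1.1]{G1}, and so $F(\mu)=0$. Suppose that $\fb$ lies in
a parabolic subalgebra with Levi factor $\C\times\mathfrak s$. The part $V^0$ of $V$
killed by $\C$ acts on the top component $L'$ of $L_\fb(\mu)$. This action is an
$\mathfrak s$-homomorphism $V^0\to U(\mathfrak s)/\Ann L'$.

Take $\mathfrak s=\mathfrak{so}_3$ with $L'$ trivial. Then $V^0=\C^3$ acts by zero, so
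$F$ vanishes on $x=\frac12$. Next take $\mathfrak s=\osp(1|2)$, with $L'$ trivial or
the oscillator module. These choices give $y^2=\frac14$ and $y=0$. The target is then
$\C$ or the first Weyl algebra, and its only $\mathfrak{sp}_2$-invariants are the
scalars. The simple nontrivial module $V^0=\C^{1|2}$ is generated by the
$\mathfrak{sp}_2$-invariant vector $v_0$, so it again maps to zero. The lemma follows
from $F\in\C[x^2,y^2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}
Suppose that $\phi(V)\subset U\chi$. Then $\psi=t^{-1}\phi$ takes values in the
subalgebra $UR^W$ of $U[t^{-1}]$. This subalgebra acts on $M_\fb(R)$. It therefore
acts on each $M_\fb(\mu)$, with $R^W$ acting by scalars, and so on each subquotient.
The contraction of $\psi\otimes\psi$ acts on $M_\fb(R)$ by $F/t^2$, which must be a
polynomial. By Lemma~\ref{div} and a comparison of degrees, $F/t^2$ is a nonzero
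scalar multiple of $G$.

Take the simple roots $\delta-\epsilon,\epsilon$. The simple module of highest weight
$2\delta+\epsilon$ has a nonsplit extension by the trivial module \cite{Ge}. So the
trivial module is a subquotient of $M_\fb(\mu)$ for
$\mu=\frac32(\delta+\epsilon)$. On this subquotient $\psi(V)$ acts by zero, since $V$
is simple and nontrivial. Hence $G(\mu)=0$. But $x^2=y^2=\frac94$ at $\mu$, so
$G(\mu)=9$. This contradiction shows that $\phi(V)\not\subset U\chi$. \qed

\end{document}
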